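# An explicit ground state and a short proof of Oblomkov's theorem on $BC_n$ Jack polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oblomkov showed that a three-parameter family of $BC_n$ Jack (Heckman–Opdam) polynomials arises from vector-valued spherical functions for $(GL_{m+n},GL_m\times GL_n)$. We give a short, self-contained proof for all $m\ge n$ and all of his parameters. We write the lowest spherical function as a product of determinants. A dimension count then gives the branching rule and the factorization of all the other spherical functions, and the Leibniz rule gives their differential equation.

## 1. Introduction

### Previous work

The theorem in question is [O, Theorem 2]; numbering refers to the arXiv version. It is the $BC_n$ analogue of the type $A$ construction of Etingof, Frenkel and Kirillov [EFK]. It extends the case of one-dimensional $K$-types treated in [HS, Part I, Ch. 5].

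I know of no proof for general $m\ge n$ other than Oblomkov's. The closest later results are these.

* Oblomkov and Stokman [OS] prove a $q$-analogue for $m=n$. They obtain the branching rule by deforming the one in [O]. They then use the known zonal case, a Chevalley restriction theorem, a separate computation of the ground state on the torus, and Schur orthogonality.
* Fehér and Pusztai [FP] rederive the radial part of the Laplacian for $m=n$, and for two related reductions, by diagonalizing an inertia operator. This replaces one step of the proof.
* Pezzini and van Pruijssen [PP] obtain branching rules and freeness theorems for general multiplicity-free systems from the combinatorial theory of spherical varieties.

### What is new

The new contribution is the proof. It starts from a closed formula, (6) below, for the lowest spherical function on the whole group. The steps compare as follows.

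| Step | In [O] | Here |
|---|---|---|
| Branching rule | Littlewood–Richardson rule and two inductions on tableaux | Two rank-one observations and a dimension count |
| Weyl symmetry and divisibility | Three separate lemmas | Consequences of the same count |
| Nonzero leading coefficient | Radial part of the Casimir and orthogonality | The highest vector generates the module under $K$ |
| Differential equation | Vector-valued matrix computations for each type of root | The Leibniz rule and the scalar case |

We use only highest weight theory, the Poincaré–Birkhoff–Witt (PBW) and Peter–Weyl theorems, and the definition of the Jack polynomials. No result of [O] is assumed, nor any branching rule, integration formula or orthogonality theorem. The scalar radial part is also proved here.

Several ingredients are borrowed. Dividing by a ground state is the idea of [EFK, O, OS], and conjugating a Laplacian by one is classical. The determinant $\operatorname{Kr}$ below is the familiar semi-invariant of a matrix and a vector, used in type $A$ Hamiltonian reduction, for example in [GG]. Bounding multiplicities by means of the highest vector is standard; see [He, Ch. V, §4] and [vP, §3]. The decomposition (9) and its use for radial parts go back to Harish-Chandra; see [CM].

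## 2. The theorem

### Spherical functions

Let $m\ge n\ge1$, $N=m+n$, $G=GL_N(\mathbb C)$ and $K=GL_m\times GL_n$, with Lie algebras $\mathfrak g$ and $\mathfrak k$. Fix integers $a,b,c,k$ with
$$k\ge0,\qquad p:=c-a\ge0,\qquad q:=c-b\ge0 .$$
In [O] these integers are $\varkappa_{(1)},\varkappa_{(2)},\tilde\varkappa_{(1)},\varkappa_v$. The hypothesis there is $c\ge a\ge b$; we do not need $a\ge b$.

Put $\chi(h_1,h_2)=(\det h_1)^a(\det h_2)^b$ for $(h_1,h_2)\in K$.

Let $V_1\subset S^p(\Lambda^n\mathbb C^m)$ be the span of the $p$-th powers of decomposable $n$-vectors. It is the irreducible $GL_m$-module generated by the highest vector $(e_1\wedge\dots\wedge e_n)^p$. Let $V_2=S^{kn}\mathbb C^n$, realized as the forms of degree $kn$ in a row vector $\xi$, with $(h_2P)(\xi)=P(\xi h_2)$. Let $K$ act on $V=V_1\otimes V_2$ by
$$(h_1,h_2)\longmapsto(\det h_1)^a(\det h_2)^{a+b-c-k}\;h_1\otimes h_2 .$$
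This is the module $U_{\vec\varkappa}$ of [O]. The space of spherical functions is
$$\mathcal F=\{\Psi:G\to V\text{ regular}\ :\ \Psi(hgl)=\chi(l)\,h\Psi(g)\text{ for all }h,l\in K\}.$$

Let $E_{ij}$ be the matrix units and put $H_i=E_{i,m+i}+E_{m+i,i}$ for $i\le n$. In blocks of sizes $n,m-n,n$, set
$$g_x=\exp\sum_i x_iH_i=\begin{pmatrix}\cosh x&0&\sinh x\\0&1&0\\ \sinh x&0&\cosh x\end{pmatrix},\qquad x\in\mathbb C^n .$$
Let $T\subset K$ be the torus of diagonal matrices of the form $\operatorname{diag}(t,y,t)$. Then
$$\{v\in V: T\text{ acts on }v\text{ by }\chi\}=\mathbb Cw,\qquad w=(e_1\wedge\dots\wedge e_n)^p\otimes(\xi_1\cdots\xi_n)^k. \tag{1}$$
Indeed, the action of $y$ excludes every monomial containing an $e_j$ with $j>n$, and the action of $t$ then determines the monomial in $\xi$.

Since $T$ commutes with $g_x$, we have $\Psi(g_x)\in\mathbb Cw$ for all $\Psi\in\mathcal F$. Let $w^*$ be the $T$-weight functional with $w^*(w)=1$. We call the scalar function $w^*\Psi(g_x)$ the *restriction* of $\Psi$.

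Write $\bar\imath=N+1-i$ and introduce a second basis of $\mathbb C^N$:
$$f_i=e_i+e_{m+i},\quad f_{\bar\imath}=e_i-e_{m+i}\quad(i\le n),\qquad f_j=e_j\quad(n<j\le m).$$
Denote its matrix units by $F_{ij}$. In this basis $T$ is diagonal and
$$g_x=\operatorname{diag}(e^{x_1},\dots,e^{x_n},1,\dots,1,e^{-x_n},\dots,e^{-x_1}).$$
**Weights and highest vectors of $G$-modules always refer to the ordered basis $f_1,\dots,f_N$.**

Let $L_\lambda$ be the irreducible module with highest weight $\lambda$ and highest vector $v_\lambda$. Let $v_\lambda^*\in L_\lambda^*$ be the lowest vector with $v^*_\lambda(v_\lambda)=1$. The weights that agree with $\chi$ on $T$ are exactly the weights $\lambda(\mu)$, $\mu\in\mathbb Z^n$, given by
$$\lambda_i=\mu_i+c+k(n-i),\quad \lambda_{\bar\imath}=a+b-\lambda_i\quad(i\le n),\qquad \lambda_j=a\quad(n<j\le m). \tag{2}$$

The enveloping algebra $\mathcal U(\mathfrak g)$ acts on functions by $(X\Psi)(g)=\frac{d}{dt}\Psi(ge^{tX})|_{t=0}$. The central elements
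$$C_d=\sum E_{i_1i_2}E_{i_2i_3}\cdots E_{i_di_1}$$
preserve $\mathcal F$. Being conjugation invariant, they are given by the same formula in the $F_{ij}$.

### Jack polynomials

Let $\Sigma_+$ consist of the roots $\varepsilon_i$, $\varepsilon_i\pm\varepsilon_j$ $(i<j)$ and $2\varepsilon_i$. A triple $t$ assigns a number $t_\alpha$ to each of these three types, in this order. Write $\partial_i=\partial/\partial x_i$ and $\partial_\alpha=\sum\alpha_i\partial_i$, and put
$$\delta_t=\prod_{\alpha\in\Sigma_+}\bigl(2\sinh(\alpha,x)\bigr)^{t_\alpha},\qquad \rho_t=\tfrac12\sum_{\alpha\in\Sigma_+}t_\alpha\alpha,$$
$$\mathcal L_t=\sum_i\partial_i^2+2\sum_{\alpha\in\Sigma_+}t_\alpha\coth(\alpha,x)\,\partial_\alpha=\sum_i\partial_i^2+2\sum_i(\partial_i\log\delta_t)\,\partial_i. \tag{3}$$
We use the triples
$$\kappa=(p-q,\,k,\,q),\qquad s=(m-n,\,1,\,\tfrac12),\qquad r=\kappa+s.$$
Thus $2(\rho_\kappa)_i=p+q+2k(n-i)$ and
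$$\delta_\kappa=\prod_i(2\sinh x_i)^p(2\cosh x_i)^q\prod_{i<j}(4\cosh^2x_i-4\cosh^2x_j)^k. \tag{4}$$

Let $P_+=\{\mu\in\mathbb Z^n:\mu_1\ge\dots\ge\mu_n\ge0\}$. For $\mu,\nu\in\mathbb Z^n$, write $\nu\le\mu$ if $\nu_1+\dots+\nu_j\le\mu_1+\dots+\mu_j$ for all $j$. For $\mu\in P_+$ let $m_\mu=\sum e^{2(\nu,x)}$, summed over the distinct signed permutations $\nu$ of $\mu$. Each $m_\mu$ is a symmetric polynomial in the $\cosh^2x_i$.

The *Jack polynomial* $J^r_\mu$ is the unique eigenfunction of $\mathcal L_r$ of the form $m_\mu+\sum_{\nu<\mu}c_\nu m_\nu$. It is well defined because $\mathcal L_r$ is triangular on the $m_\mu$ with diagonal entries $4(\mu,\mu+2\rho_r)$ [HO]. These entries increase strictly with $\mu$, since $(\rho_r)_1>\dots>(\rho_r)_n>0$.

The definition in [O] uses the operator $\delta_r^{-1}L_r^{CM}\delta_r$. It is the same definition, by the standard identity [HS, Part I, Theorem 2.1.1]
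$$\delta_r^{-1}L^{CM}_r\delta_r=\mathcal L_r+4|\rho_r|^2,\qquad L_r^{CM}=\sum_i\partial_i^2-\sum_{\alpha\in\Sigma_+}\frac{r_\alpha(r_\alpha+2r_{2\alpha}-1)|\alpha|^2}{\sinh^2(\alpha,x)}, \tag{5}$$
where $r_{2\alpha}=0$ if $2\alpha$ is not a root.

### Statement

**Theorem (Oblomkov).**

**(a)** *The module $L_\lambda|_K$ contains both $\chi$ and $V$ if and only if $\lambda=\lambda(\mu)$ with $\mu\in P_+$. In that case each occurs once. If $u\in L_\lambda$ spans the copy of $\chi$ and $\pi:L_\lambda\to V$ is a nonzero $K$-map, then the denominator of*
$$\psi_\mu(x)=\frac{w^*\pi(g_xu)}{w^*\pi(v_\lambda)\cdot v^*_\lambda(u)}$$
*is nonzero.*

**(b)** *For every $\mu\in P_+$ we have $\psi_\mu/\delta_\kappa=J_\mu^r$.*

**(c)** *Each $C_d$ acts on restrictions by a unique differential operator $R_{C_d}$, its radial part. These operators commute pairwise, and*
$$R_{C_{2i}}=2^{1-2i}\sum_{j=1}^n\partial_j^{2i}+\text{terms of lower order}.$$

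Parts (b) and (c) are [O, Theorem 2], where $\psi_\mu$ is called $\tilde\Psi_\mu$ and $g_x$ is $h(x,0,-x)$. Part (a) contains the facts needed to state that theorem.

There is one correction of normalization. In [O], $\delta_\kappa$ is printed with $\sinh$ in place of $2\sinh$, which changes it by a power of $2$. The normalization above is forced in (b), because $\psi_\mu$ and $J^r_\mu$ both have leading coefficient $1$.

## 3. The ground state

For $g\in G$, let $B(g)$ be its upper right $m\times n$ block and $D(g)$ its lower right $n\times n$ block. Let $\wedge B(g)\in\Lambda^n\mathbb C^m$ be the wedge product of the columns of $B(g)$. Put
$$Z(g)=D(g)D(g^{-1}),\qquad \operatorname{Kr}(Z;\xi)=\det\begin{pmatrix}\xi Z^{n-1}\\ \vdots\\ \xi Z\\ \xi\end{pmatrix}.$$
Define a regular map $\Phi:G\to V$ by
$$\boxed{\ \Phi(g)=(\det g)^a\,\bigl(\det D(g^{-1})\bigr)^q\;\bigl(\wedge B(g)\bigr)^p\otimes\operatorname{Kr}(Z(g);\xi)^k.\ } \tag{6}$$

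**Lemma 1.** *The function $\Phi$ lies in $\mathcal F$, and its restriction is a nonzero constant times $\delta_\kappa$. Each $m_\mu$ equals $\varphi(g_x)$ for a $K$-biinvariant regular function $\varphi$. Hence each $\delta_\kappa m_\mu$ is the restriction of an element of $\mathcal F$.*

*Proof.* Under $g\mapsto hgl$ with $h,l\in K$,
$$B\mapsto h_1Bl_2,\qquad D(g)\mapsto h_2D(g)l_2,\qquad D(g^{-1})\mapsto l_2^{-1}D(g^{-1})h_2^{-1},\qquad Z\mapsto h_2Zh_2^{-1}.$$
Also $\operatorname{Kr}(h_2Zh_2^{-1};\xi)=(\det h_2)^{-1}\operatorname{Kr}(Z;\xi h_2)$. So the four factors of (6) are transformed respectively by
$$(\det h_1\det h_2\det l_1\det l_2)^a,\qquad(\det h_2\det l_2)^{-q},\qquad(\det l_2)^p\,h_1,\qquad(\det h_2)^{-k}\,h_2 .$$
Since $a-q+p=b$ and $a-q=a+b-c$, this says that $\Phi\in\mathcal F$.

At $g=g_x$ we have $\det g=1$, $D(g^{\pm1})=\operatorname{diag}(\cosh x_i)$ and $\wedge B=(\prod_i\sinh x_i)\,e_1\wedge\dots\wedge e_n$. By Vandermonde's formula,
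$$\operatorname{Kr}(Z(g_x);\xi)=\xi_1\cdots\xi_n\prod_{i<j}(\cosh^2x_i-\cosh^2x_j).$$
Comparison with (4) gives the restriction of $\Phi$.

Finally, symmetric polynomials in the eigenvalues of $Z(g)$ are regular and biinvariant, and the eigenvalues of $Z(g_x)$ are the $\cosh^2x_i$. ∎

## 4. Branching and factorization

Let $\theta$ be conjugation by $\operatorname{diag}(1_m,-1_n)$, so that $\mathfrak k=\mathfrak g^\theta$. This matrix swaps $f_i$ and $f_{\bar\imath}$ for $i\le n$ and fixes the other $f_j$. So for $i\neq j$, either $F_{ij}\in\mathfrak k$, or $F_{ij}$ and $\theta F_{ij}$ lie on opposite sides of the diagonal.

Since $F_{ij}+\theta F_{ij}\in\mathfrak k$, we get $\mathfrak g=\mathfrak k+\mathfrak b^+=\mathfrak k+\mathfrak b^-$, where $\mathfrak b^\pm$ are the two triangular subalgebras. By PBW,
$$L_\lambda=\mathcal U(\mathfrak k)v_\lambda,\qquad L^*_\lambda=\mathcal U(\mathfrak k)v^*_\lambda. \tag{7}$$

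Call a function of $x$ *monic of degree $\mu$* if it is a finite sum
$$e^{2(\mu+\rho_\kappa,x)}+\sum_{\nu\in\mathbb Z^n,\ \nu<\mu}c_\nu e^{2(\nu+\rho_\kappa,x)}.$$
By (4), $\delta_\kappa m_\mu$ is monic of degree $\mu$.

**Lemma 2.** *Suppose that $L_\lambda$ has a vector $u\ne0$ on which $K$ acts by $\chi$, and a $K$-map $\pi\ne0$ to $V$. Then $u$ and $\pi$ are unique up to scalars and can be scaled so that $v_\lambda^*(u)=1$ and $\pi(v_\lambda)=w$. Moreover $\lambda=\lambda(\mu)$ with $\mu\in P_+$, and $\psi_\mu$ is monic of degree $\mu$.*

*Proof.* By (7), $u$ is determined by $v^*_\lambda(u)$, and $\pi$ is determined by $\pi(v_\lambda)$. In particular both values are nonzero.

Every weight occurring in $u$ agrees with $\chi$ on $T$, and $\lambda$ is one of these weights. Hence $\lambda=\lambda(\mu)$ for some $\mu\in\mathbb Z^n$, and $\pi(v_\lambda)\in\mathbb Cw$ by (1). This proves uniqueness and allows the stated scaling.

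*The inequality $\mu_i\ge\mu_{i+1}$.* For $i<n$ consider
$$X=E_{i,i+1}+E_{m+i,m+i+1}=F_{i,i+1}+F_{\bar\imath,\bar\imath-1}\in\mathfrak k .$$
It kills $e_1\wedge\dots\wedge e_n$ and acts on $V_2$ as $\xi_i\,\partial/\partial\xi_{i+1}$, so $X^kw\ne0$. Its two $F$-summands commute, and the first kills $v_\lambda$. Therefore
$$\pi\bigl(F_{\bar\imath,\bar\imath-1}^{\,k}v_\lambda\bigr)=\pi(X^kv_\lambda)=X^kw\neq0 .$$
By $\mathfrak{sl}_2$ theory, $k\le\lambda_{\bar\imath-1}-\lambda_{\bar\imath}=\mu_i-\mu_{i+1}+k$.

*The inequality $\mu_n\ge0$.* Consider the group $GL_2$ of the plane $\langle e_n,e_N\rangle=\langle f_n,f_{\bar n}\rangle$, and let $M$ be the $GL_2$-module generated by $v_\lambda$. This group conjugates $E_{nn}$ to $F_{nn}$, so the eigenvalues of $E_{nn}$ on $M$ are at most $\lambda_n$. Now $\pi$ commutes with $E_{nn}\in\mathfrak k$, we have $w\in\pi(M)$, and $E_{nn}w=cw$. Hence $c\le\lambda_n=\mu_n+c$.

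*The leading term.* Write $u=v_\lambda+\sum_{\nu\ne\mu}u_\nu$, with $u_\nu$ of weight $\lambda(\nu)$. The partial sums of a weight of $L_\lambda$ are at most those of $\lambda$, so only $\nu<\mu$ occur. By (2), $g_x$ acts on vectors of weight $\lambda(\nu)$ by $e^{2(\nu+\rho_\kappa,x)}$. Thus $\psi_\mu=w^*\pi(g_xu)$ is monic of degree $\mu$. ∎

Let $\Lambda\subseteq P_+$ be the set of $\mu$ that arise in Lemma 2. For $\mu\in\Lambda$ put $\Psi_\mu(g)=\pi(gu)$, with $u$ and $\pi$ scaled as there.

By Peter–Weyl, the regular maps $G\to V$ form the space $\bigoplus_\lambda\operatorname{Hom}(L_\lambda,V)\otimes L_\lambda$. Imposing equivariance and using Lemma 2, we see that the $\Psi_\mu$, $\mu\in\Lambda$, are a basis of $\mathcal F$. By Schur's lemma, each is an eigenfunction of all the $C_d$. Their restrictions $\psi_\mu$ are monic of distinct degrees, so restriction is injective on $\mathcal F$.

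**Lemma 3.** *We have $\Lambda=P_+$ and $\psi_0=\delta_\kappa$. For each $\mu\in P_+$ there is a biinvariant regular function $\varphi_\mu$ with*
$$\Psi_\mu=\varphi_\mu\Psi_0,\qquad\varphi_\mu(g_x)=m_\mu+\sum_{\nu\in P_+,\ \nu<\mu}c_{\mu\nu}m_\nu. \tag{8}$$

*Proof.* For $\mu\in P_+$ let
$$S_\mu=\operatorname{span}\{\psi_\nu:\nu\in\Lambda,\ \nu\le\mu\}.$$
By Lemma 1, $\delta_\kappa m_\mu$ is a finite combination of the $\psi_\nu$. If $\nu$ is maximal among the indices that occur, then $e^{2(\nu+\rho_\kappa,x)}$ cannot cancel, so $\nu\le\mu$. Hence $\delta_\kappa m_\mu\in S_\mu$.

It follows that $S_\mu$ contains the linearly independent functions $\delta_\kappa m_\nu$, indexed by the finite set $\{\nu\in P_+:\nu\le\mu\}$. But $S_\mu$ is spanned by functions indexed by the subset $\{\nu\in\Lambda:\nu\le\mu\}$. So the two index sets are equal, and these $\delta_\kappa m_\nu$ form a basis of $S_\mu$.

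In particular $\mu\in\Lambda$. Comparing leading terms gives $\psi_\mu=\delta_\kappa\bigl(m_\mu+\sum_{\nu<\mu}c_{\mu\nu}m_\nu\bigr)$. Lemma 1 and the injectivity of restriction now give (8). ∎

Lemmas 2 and 3 prove part (a). They also show that $\Phi$ is a nonzero multiple of $\Psi_0$.

## 5. The differential operators

For a function $\varphi$ on $G$ write $\varphi^\circ(x)=\varphi(g_x)$. We work on the set of *regular* $x$, where $\sinh(\alpha,x)\ne0$ for all $\alpha\in\Sigma_+$.

Each $X=F_{ij}$ satisfies $g_xXg_x^{-1}=e^{(\alpha,x)}X$ for some $\alpha$, which we call its *restricted weight*. The diagonal form of $g_x$ shows that for $\alpha\in\Sigma_+$ each of $\pm\alpha$ occurs $2s_\alpha$ times. The units of restricted weight $0$ are those of the middle block, which lie in $\mathfrak k$, together with
$$F_{ii}=\tfrac12(T_i+H_i),\qquad F_{\bar\imath\bar\imath}=\tfrac12(T_i-H_i)\qquad(i\le n).$$
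Here $T_i=E_{ii}+E_{m+i,m+i}$ lies in $\mathfrak k$ and commutes with $H_i$.

For $Y\in\mathfrak k$ put $Y^x=g_x^{-1}Yg_x$. If $X$ has restricted weight $\alpha\ne0$, then $\theta X$ has restricted weight $-\alpha$, so
$$X=\frac{e^{(\alpha,x)}Y-Y^x}{2\sinh(\alpha,x)},\qquad Y=X+\theta X\in\mathfrak k. \tag{9}$$
By linearity, every $X\in\mathfrak g$ can be written as
$$X=\sum_l\eta_l(X)H_l+Y_1+Y_2^x,\qquad\eta_l(X)=\tfrac12\operatorname{tr}(XH_l), \tag{10}$$
where $Y_1,Y_2\in\mathfrak k$ depend holomorphically on regular $x$.

At the point $g_x$, the element $H_l$ acts as $\partial_l$, and $Y^x$ acts as infinitesimal left translation by $Y$. In particular, for biinvariant $\varphi$,
$$(X\varphi)^\circ=\sum_l\eta_l(X)\,\partial_l\varphi^\circ. \tag{11}$$

**Lemma 4 (the classical scalar case).** *If $\varphi$ is biinvariant, then $(C_2\varphi)^\circ=\frac12\mathcal L_s\varphi^\circ$.*

*Proof.* In $C_2=\sum F_{ij}F_{ji}$, the units of restricted weight $0$ contribute $\frac12\sum_l\partial_l^2\varphi^\circ$.

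Let $F_{ij}$ have restricted weight $\alpha\ne0$, and take $Y$ as in (9). The function $F_{ji}\varphi$ is left $K$-invariant, so $Y^xF_{ji}\varphi$ vanishes at $g_x$. Since $Y\varphi=0$, we have $YF_{ji}\varphi=[Y,F_{ji}]\varphi$.

The bracket $[Y,F_{ji}]$ is $F_{ii}-F_{jj}$ plus a term of restricted weight $-2\alpha$. So $\eta_l([Y,F_{ji}])=\alpha_l/2$. By (9) and (11),
$$(F_{ij}F_{ji}\varphi)^\circ=\frac{e^{(\alpha,x)}}{4\sinh(\alpha,x)}\,\partial_\alpha\varphi^\circ .$$
Adding the term with $i$ and $j$ interchanged gives $\frac12\coth(\alpha,x)\,\partial_\alpha\varphi^\circ$. There are $2s_\alpha$ such pairs for each $\alpha\in\Sigma_+$. ∎

### Proof of (b)

Let $\gamma_\mu$ be the eigenvalue of $C_2$ on $\Psi_\mu$. For biinvariant $\varphi$, the Leibniz rule gives
$$C_2(\varphi\Psi_0)=\gamma_0\,\varphi\Psi_0+(C_2\varphi)\Psi_0+2\sum_{i,j}(F_{ij}\varphi)(F_{ji}\Psi_0).$$
Evaluate this at $g_x$, where $\Psi_0^\circ=\delta_\kappa w$. By (11) and the identity $2\sum_{i,j}\eta_l(F_{ij})F_{ji}=H_l$, the last term becomes $\sum_l(\partial_l\varphi^\circ)(\partial_l\delta_\kappa)\,w$. Lemma 4 and (3) then give
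$$\bigl((C_2-\gamma_0)(\varphi\Psi_0)\bigr)^\circ=\Bigl(\tfrac12\mathcal L_s\varphi^\circ+\sum_l(\partial_l\log\delta_\kappa)\,\partial_l\varphi^\circ\Bigr)\delta_\kappa w=\tfrac12\bigl(\mathcal L_{s+\kappa}\varphi^\circ\bigr)\,\delta_\kappa w. \tag{12}$$

Taking $\varphi=\varphi_\mu$ yields $\mathcal L_r\varphi_\mu^\circ=2(\gamma_\mu-\gamma_0)\varphi_\mu^\circ$. So $\psi_\mu/\delta_\kappa=\varphi^\circ_\mu$ is an eigenfunction of $\mathcal L_r$ of the triangular form (8). By definition it is $J_\mu^r$. ∎

### Proof of (c)

We claim that for $Q=X_1\cdots X_d$, with $X_j\in\mathfrak g$, there is a differential operator $\mathcal R_Q$ with $\operatorname{End}(V)$-valued coefficients such that $(Q\Psi)^\circ=\mathcal R_Q\Psi^\circ$ for all $\Psi\in\mathcal F$, and
$$\mathcal R_Q=\prod_{j=1}^d\Bigl(\sum_l\eta_l(X_j)\partial_l\Bigr)+\text{terms of order}<d .$$

The case $d=0$ is trivial. For $d>0$ write $Q=X_1Q'$ and decompose $X_1$ by (10). The function $Q'\Psi$ is still left $K$-equivariant, and $Y_1\Psi=d\chi(Y_1)\Psi$. Hence
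$$(Q\Psi)^\circ=\sum_l\eta_l(X_1)\,\partial_l(Q'\Psi)^\circ+\bigl([Y_1,Q']\Psi\bigr)^\circ+\bigl(d\chi(Y_1)+Y_2\bigr)(Q'\Psi)^\circ,$$
where $Y_2$ acts on $V$. The commutator $[Y_1,Q']$ is a combination of products of $d-1$ fixed elements of $\mathfrak g$, with coefficients depending on $x$. The claim follows by induction.

Apply this to the monomials of $C_d=\sum F_{i_1i_2}\cdots F_{i_di_1}$, and put $R_{C_d}=w^*\mathcal R_{C_d}w$. This is a radial part of $C_d$, because $\Psi^\circ$ takes values in $\mathbb Cw$.

For $j\le n$, the map $X\mapsto\sum_l\eta_l(X)\partial_l$ sends $F_{jj}$ to $\frac12\partial_j$ and $F_{\bar\jmath\bar\jmath}$ to $-\frac12\partial_j$. It sends every other matrix unit to $0$. So the part of $R_{C_d}$ of order $d$ is
$$\sum_{j=1}^n\Bigl(\bigl(\tfrac12\partial_j\bigr)^d+\bigl(-\tfrac12\partial_j\bigr)^d\Bigr).$$
For $d=2i$ this is $2^{1-2i}\sum_j\partial_j^{2i}$.

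Finally, suppose that a differential operator $R$ kills all restrictions. By Lemma 1, $R\circ\delta_\kappa$ kills all polynomials in the elementary symmetric functions of the $\cosh^2x_i$. These functions are local coordinates near a generic point, so $R=0$. This proves that radial parts are unique. Applied to $R=[R_{C_d},R_{C_{d'}}]$, it also proves that they commute. ∎

**Remark.** The formula for the radial Laplacian, [O, Theorem 1], follows as a corollary. The usual formula for the Casimir eigenvalue, applied to (2), gives
$$\gamma_\mu=\sum_{j=1}^N\lambda_j(\lambda_j+N+1-2j)=2|\mu+\rho_r|^2+\tfrac12C,$$
where $C=n(a+b)^2+2(m-n)a^2-4|\rho_s|^2$. Hence (12) and (5) yield
$$2R_{C_2}=\delta_\kappa\mathcal L_r\delta_\kappa^{-1}+2\gamma_0=\delta_s^{-1}\bigl(L_r^{CM}+C\bigr)\delta_s .$$

## References

[CM] W. Casselman and D. Miličić, *Asymptotic behavior of matrix coefficients of admissible representations*, Duke Math. J. 49 (1982), 869–930.

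[EFK] P. Etingof, I. Frenkel and A. Kirillov Jr., *Spherical functions on affine Lie groups*, Duke Math. J. 80 (1995), 59–90.

[FP] L. Fehér and B. G. Pusztai, *Derivations of the trigonometric $BC_n$ Sutherland model by quantum Hamiltonian reduction*, Rev. Math. Phys. 22 (2010); arXiv:0909.5208.

[GG] W. L. Gan and V. Ginzburg, *Almost-commuting variety, $\mathcal D$-modules, and Cherednik algebras*, Int. Math. Res. Pap. (2006).

[HO] G. J. Heckman and E. M. Opdam, *Root systems and hypergeometric functions I*, Compositio Math. 64 (1987), 329–352.

[HS] G. Heckman and H. Schlichtkrull, *Harmonic Analysis and Special Functions on Symmetric Spaces*, Academic Press, 1994.

[He] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

[O] A. Oblomkov, *Jack polynomials for the $BC_n$ root system and generalized spherical functions*, arXiv:math/0202076.

[OS] A. Oblomkov and J. Stokman, *Vector valued spherical functions and Macdonald–Koornwinder polynomials*, Compositio Math. 141 (2005); arXiv:math/0311512.

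[PP] G. Pezzini and M. van Pruijssen, *On the extended weight monoid and its applications to orthogonal polynomials*, arXiv:2005.09490.

[vP] M. van Pruijssen, *Multiplicity free induced representations and orthogonal polynomials*, arXiv:1405.0796.
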